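\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\cal P}}
\newcommand{\FF}{{\cal F}}
\newcommand{\QQ}{{\cal Q}}
\newcommand{\XX}{{\cal X}}
\newcommand{\Brays}{{\cal B}_{\operatorname{rays}}}
\newcommand{\ov}{\overline}
\newcommand{\ad}{{\underline{a}}}
\newcommand{\bb}{{\underline{b}}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The Fatou--Shishikura inequality is sharp\\ in every parameter space of finite type}
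\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be any transcendental entire function with $q$ singular values, $2\le q<\infty$. We prove that its parameter space contains maps with $q$ cycles of arbitrarily prescribed nonzero multipliers. If $f$ has finite order, any number of these cycles can be replaced by rationally invisible repelling orbits. Thus the Fatou--Shishikura inequality and its refinement by Benini and Fagella are attained in each such parameter space. We also show that the closure of the Misiurewicz maps is nonempty, that it equals the closure of the maps with $q$ indifferent cycles, and that all the extremal configurations accumulate at each of its points. This extends to all entire functions of finite type the description of the support of the bifurcation measure known for rational maps.
\end{abstract}

\section{Introduction}

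Let $f$ be a transcendental entire function and let $S(f)$ be its set of \emph{singular values}, the closure of the set of its critical and asymptotic values. We assume throughout that $f$ has \emph{finite type}, meaning that $q:=\#S(f)$ is finite. The \emph{Fatou--Shishikura inequality} \cite{Sh87,EL92,Ep99} then says that $f$ has at most $q$ attracting, parabolic, Siegel and Cremer cycles in total.

Some repelling cycles also enter this count. Let $\Brays$ be the class of finite compositions of finite order entire functions with bounded singular set. The escaping points of a map in $\Brays$ are organized in curves called \emph{dynamic rays} \cite{RRRS}, and one can ask which periodic points are reached by them.

\begin{defn}[Rationally invisible orbit]
A repelling cycle is \emph{rationally invisible} if no periodic dynamic ray lands on it.
\end{defn}

Benini and Fagella \cite{BF19} proved the following. If $f\in\Brays$, all periodic rays land, and no singular value escapes along periodic rays, then
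\begin{equation}\label{eq:BF}
N_{\text{indifferent}}+N_{\text{invisible}}\le q .
\end{equation}
Here $N_{\text{indifferent}}$ counts the Siegel and Cremer cycles, and $N_{\text{invisible}}$ the rationally invisible ones.

Their motivation comes from parameter spaces. Following Eremenko and Lyubich \cite{EL92}, the \emph{parameter space} $M_f$ consists of the entire functions $\psi\circ f\circ\phi^{-1}$, where $\psi$ and $\phi$ are quasiconformal homeomorphisms of $\C$. It is a complex manifold of dimension $q+2$, and two of these dimensions account for affine conjugacy. For $q=1$ it is the exponential family, which has been studied in great detail. For $q\ge2$ there are uncountably many such spaces, most of them without any explicit formula, and much less is known. Both inequalities express the principle that each exceptional cycle uses up one singular value. The converse question is whether, in a given $M_f$, the $q$ singular values can be used independently of each other, and where in $M_f$ this happens. We answer it for every $f$.

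A map is \emph{Misiurewicz} if each of its singular values is eventually mapped to a repelling cycle. Let $\XX_f$ be the closure in $M_f$ of the set of Misiurewicz maps.

\begin{mainthm}
Let $f$ be a transcendental entire function with $q$ singular values, $2\le q<\infty$.
\begin{enumerate}
\item[(a)] The set $\XX_f$ is nonempty.
\item[(b)] Every map in $M_f$ with $q$ indifferent cycles belongs to $\XX_f$.
\item[(c)] Let $\lambda_1,\ldots,\lambda_q\in\C\setminus\{0\}$. Every map in $\XX_f$ is a limit of maps in $M_f$ which have $q$ distinct cycles with multipliers $\lambda_1,\ldots,\lambda_q$.
\item[(d)] Suppose that $f\in\Brays$ and $1\le r\le q$. Then (c) remains true if the first $r$ cycles, instead of having prescribed multipliers, are required to be repelling and rationally invisible. For $r=q$ the approximating maps can be chosen so that all periodic rays land and no singular value escapes along periodic rays.
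\end{enumerate}
\end{mainthm}

Parts (a)--(c) make no assumption on the growth of $f$, on its tracts, or on the number and type of its singularities. By (b) and (c), for any $\lambda_1,\ldots,\lambda_q$ on the unit circle,
\[
\XX_f=\ov{\{g\in M_f:\ g\text{ has $q$ distinct cycles with multipliers }\lambda_1,\ldots,\lambda_q\}} .
\]
So the right hand side does not depend on the multipliers. We also obtain the following consequences.

\begin{cor}[Sharpness]\label{cor:sharp}
Write $q=n_1+\dots+n_5$ with integers $n_i\ge0$, where $n_5=0$ unless $f\in\Brays$. Then $M_f$ contains a map with $n_1$ attracting, $n_2$ parabolic, $n_3$ Siegel, $n_4$ Cremer and $n_5$ rationally invisible cycles. If $f\in\Brays$, then $M_f$ contains a map which satisfies the hypotheses of \eqref{eq:BF} and has exactly $q$ rationally invisible orbits.
\end{cor}

\begin{cor}[Generic maps]\label{cor:generic}
For a residual set of maps in $\XX_f$, the orbit of every singular value is dense in $\C$.
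\end{cor}

For rational maps, sharpness is due to Shishikura \cite{Sh87}. For polynomials and rational maps the analogue of $\XX_f$ is the support of the bifurcation measure, and its descriptions by indifferent cycles and by Misiurewicz maps are due to Bassanelli and Berteloot \cite{BB07}, Dujardin and Favre \cite{DF08}, and Buff and Epstein \cite{BE09}; see also \cite{Du13}. That theory rests on the measure of maximal entropy and on the algebraic structure of parameter space, neither of which is available here.

In the transcendental setting, Kisaka and Naba \cite{KN} realized every combination of non-repelling cycles by \emph{some} function with $q$ singular values, chosen among the structurally finite ones. Stability in arbitrary families of finite type is studied in \cite{EL92,ABF}, and perturbations of a given Misiurewicz map in \cite{As16,AC22}. Drach and Dudko \cite{DD26} prove realization theorems for a class of finite order maps without asymptotic values. They also report the announcement of a Thurston theorem for all postsingularly finite entire maps. Such a theorem should give another route to (a), but we do not use it. Rationally invisible orbits were described by Levin and Przytycki for polynomials \cite{LP96}, and studied by Rempe for exponential maps \cite{Re06}.

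To prove (a) we shrink the singular values to a microscopic cluster and place it deep inside a tract, where every map looks like an exponential map. The shape of the cluster is then adjusted by a fixed point argument. Part (b) adapts Epstein's method of quadratic differentials \cite{Ep99}. For (c) and (d) we build a return map around each singular value, in the spirit of McMullen \cite{Mc00}, but on an unbounded domain which contains entire tails of rays. This lets us impose the irrational rotation of rays found in \cite{LP96} on each return map separately.

We do not settle whether periodic rays land in general. In particular, for $r<q$ we construct the cycles in (d) but do not verify the hypotheses of \eqref{eq:BF}. Nor do we claim that every map with $q$ rationally invisible orbits lies in $\XX_f$.

The paper is organized as follows. Section~\ref{sec:back} collects the background. Parts (b) and (a) are proved in Sections~\ref{sec:rigid} and~\ref{sec:exist}. Section~\ref{sec:return} constructs the return maps and the equations for a prescribed multiplier, and Section~\ref{sec:invisible} gives the equation for an invisible orbit. In Section~\ref{sec:proof} we solve all the equations simultaneously.

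\subsection*{Notation}
Closures and boundaries are taken in $\C$. A \emph{branch of $g^{-n}$} on a domain is a holomorphic right inverse of $g^n$ there; it is always injective. The shift on sequences is denoted by $\sigma$.

\section{Background}\label{sec:back}

\subsection*{Slices of parameter space}
Let $g\in M_f$ have singular values $v_1,\ldots,v_q$. Since $q\ge2$, we can fix two points $x_1,x_2\in g^{-1}(S(g))$. Choose smooth compactly supported functions $\rho_j$, equal to $1$ near $v_j$ and to $0$ near the other singular values. For small $s\in\C^q$ put $\psi_s=\operatorname{id}+\sum s_j\rho_j$. Let $\phi_s$ be the quasiconformal map fixing $x_1,x_2$ for which
\[
g_s:=\psi_s\circ g\circ\phi_s^{-1}
\]
is entire. We call $(g_s)$ the \emph{slice} through $g$. It is holomorphic in $s$, and the singular values of $g_s$ are $v_j(s)=v_j+s_j$. Any other continuous family of quasiconformal maps which starts at the identity and moves the singular values in the same way yields the same maps $g_s$ \cite[Section 3]{EL92}. Quasiconformal maps are H\"older continuous at infinity, so by deforming one factor at a time we see that $M_f\subset\Brays$ whenever $f\in\Brays$.

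If $V$ is a simply connected domain with $V\cap S(g)=\{v\}$, every component of $g^{-1}(V)$ is simply connected. It is either a covering of finite degree $d$ branched only over $v$, or a universal covering of $V\setminus\{v\}$, in which case we put $d=\infty$. At least one component has $d\ge2$.

\subsection*{Tracts, fundamental domains and tails}
Let $D$ be a large disk centered at $0$ which contains $g(0)$ and the supports of the $\rho_j$. The \emph{tracts} are the components of $g^{-1}(\C\setminus\ov D)$. Choose an arc $\delta$ from $\partial D$ to $\infty$ which avoids $D$ and the closures of the tracts, and put $\Omega=\C\setminus(\ov D\cup\delta)$. The \emph{fundamental domains} are the components of $g^{-1}(\Omega)$. For each of them there is a conformal branch $h_F:\Omega\to F$ of $g^{-1}$. All but finitely many satisfy $\ov F\subset\Omega$, and we call these \emph{distant}. By \cite[Lemma 1]{EL92},
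\begin{equation}\label{eq:exp}
|zg'(z)|\ge2|g(z)|\quad\text{whenever $|g(z)|$ is large enough.}
\end{equation}
In the slice we keep $D$ fixed and move $\delta$ by an isotopy which agrees with $\phi_s$ near $\infty$. Then $\Omega_s$ and the fundamental domains also move by isotopies, and we use the same names for the fundamental domains of all $g_s$.

Disjoint curves tending to $\infty$ in $\Omega$ are linearly ordered by their position near $\infty$, and we speak of one lying \emph{above} or \emph{below} another. This orders the fundamental domains, and each $h_F$ preserves the order. Suppose that $\ell$ is a curve such that $g^n(\ell)$ tends to $\infty$ within $\Omega$. Then each of $\ell,g(\ell),\ldots,g^{n-1}(\ell)$ ultimately lies in one fundamental domain. The list of these domains is the \emph{word} of $\ell$ of length $n$. Curves with different words are ordered lexicographically. Two curves with the same word and the same image under $g^n$ coincide near $\infty$.

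A \emph{tail} is an arc from a point of $\C$ to $\infty$, on which $g^n\to\infty$ uniformly and whose images under all iterates also tend to $\infty$. It has words of all lengths, which form its \emph{address}. A \emph{dynamic ray} is a maximal injective curve $G:(0,\infty)\to\C$, containing no preimage of a critical point under any iterate $g^n$, $n\ge0$, such that every $G([t,\infty))$ is a tail. It \emph{lands} at $z$ if $G(t)\to z$ as $t\to0$; as in \cite{BF19}, a ray which stops at a precritical point is not considered to land. Periodic rays have periodic addresses. If two tails meet, their addresses agree from some entry on, because the orbit of a common point eventually follows both.

\begin{prop}[Tails with finitely many symbols]\label{prop:tails}
Let $g\in\Brays$ be of finite type and let $\FF_0$ be a finite set of fundamental domains. There are $\epsilon,C>0$ with the following property. For every address $\ad$ with entries in $\FF_0$ and every $|s|\le\epsilon$, the map $g_s$ has a tail $Y_\ad(s)$ with address $\ad$ which lies in $\Omega_s$ together with all its forward images. Its endpoint $y_\ad(s)$ is continuous in $s$, and $|y_\ad(s)|\le C$.
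\end{prop}

This combines two known results. Let $J_R=\{z:|g^n(z)|\ge R\text{ for all }n\ge0\}$. First, each such address is the address of a tail in $J_R$ whose endpoint is bounded in terms of $R$ and $\FF_0$ only; see \cite[Section 2]{Re08}, \cite[Theorem 2.5]{BR20} and, for the fact that these connected sets are arcs, \cite{RRRS} and \cite[Proposition 2.11]{BF15}. Second, for large $R$ there is a holomorphic motion of $J_R$ which conjugates $g$ to $g_s$ \cite[Proposition 3.6]{Re09}. Note that $g_s$ is injective on each forward image of $Y_\ad(s)$, since that image lies in a single fundamental domain.

\subsection*{Three general facts}
If a domain has locally connected boundary, only finitely many components of its preimage meet a given compact set \cite[Lemma 2.1]{BR20}. A holomorphic germ $(\C^q,0)\to(\C^q,0)$ with an isolated zero has positive Brouwer degree on all small balls. The third fact is the following.

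\begin{lem}[Convergence of inverse branches]\label{lem:drift}
Let $U\ne\C$ be a simply connected domain and let $H:U\to U$ be a branch of $g^{-P}$ which is not onto. Then the iterates $H^i$ converge locally uniformly to a fixed point $z\in\ov U$ of $g^P$. If $z\in U$, it is repelling for $g^P$.
\end{lem}

\begin{proof}
If $H$ has a fixed point, the Schwarz lemma applies. Otherwise the iterates leave every compact subset of $U$, and all their limit functions are constant. Let $\eta\subset U$ be a smooth curve from a point $w$ to $H(w)$. The spherical diameter of $H^i(\eta)$ tends to $0$. Hence the accumulation set of the curve $\bigcup_iH^i(\eta)$ is connected, and its finite points are fixed by $g^P$. So it is a single point.

If this point were $\infty$, then $g^a(H^i(\eta))\to\infty$ as $i\to\infty$ for all $0\le a\le P$. By \eqref{eq:exp}, the lengths of the $H^i(\eta)$ in the metric $|dz|/|z|$ would eventually decrease geometrically. Then the curve could not tend to $\infty$.
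\end{proof}

\section{From indifferent cycles to Misiurewicz maps}\label{sec:rigid}

We first show that $q$ conditions of the two kinds under consideration cannot persist along a curve in a slice. The argument is that of \cite{Ep99}; compare \cite{BE09,As16}.

\begin{prop}[Rigidity]\label{prop:rigid}
Let $t\mapsto s(t)$ be a holomorphic map from a disk into a slice, and let $0\le\nu\le q$. Suppose that $g_{s(t)}$ has $\nu$ distinct cycles which move holomorphically with constant multipliers of modulus one. Suppose also that $q-\nu$ of its singular values are preperiodic, with preperiod and period bounded independently of $t$. Then $s$ is constant.
\end{prop}

\begin{proof}
Suppose not. Let $A$ consist of the $\nu$ cycles, the orbits of the $q-\nu$ singular values, and a repelling cycle with at least two points. Let $B$ be the union of $A$ and the singular set. Near a generic parameter, $s'\ne0$ and the finite sets $A\subset B$ move holomorphically without collisions. We take this parameter as the origin and write $g$ for the corresponding map. Note that $g(A)\subset A$ and $\#(B\setminus A)\le\nu$.

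Let $\QQ(B)$ be the space of rational quadratic differentials whose poles are simple and lie in $B\cup\{\infty\}$. Let $\widehat\QQ(A)$ be defined like $\QQ(A)$, but allowing double poles on the $\nu$ cycles, with the same leading coefficient at all points of each cycle. Then
\[
\dim\widehat\QQ(A)=\#A-2+\nu\ \ge\ \#B-2=\dim\QQ(B).
\]
Each $Q\in\widehat\QQ(A)$ is integrable away from its double poles, so the push-forward $g_*Q$ converges and is holomorphic outside $B$. The double poles cancel in $Q-g_*Q$, which is therefore integrable and belongs to $\QQ(B)$.

We claim that $Q\mapsto Q-g_*Q$ is injective, and hence onto $\QQ(B)$. Suppose that $g_*Q=Q\ne0$. Since the multipliers have modulus one, we can assign radii $r_a$ to the points of the cycles so that $r_{g(a)}=|g'(a)|r_a$. Let $E_\epsilon$ be the complement of the disks of center $a$ and radius $\epsilon r_a$. The set $g^{-1}(E_\epsilon)\setminus E_\epsilon$ has $|Q|$-mass $O(\epsilon)$, so
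\[
\int_{E_\epsilon}\big(g_*|Q|-|g_*Q|\big)=\int_{g^{-1}(E_\epsilon)}|Q|-\int_{E_\epsilon}|Q|\le O(\epsilon).
\]
The integrand on the left is nonnegative, so it vanishes. Thus all terms of the series $g_*Q$ have the same argument. It follows that the meromorphic function $g^*Q/Q$ is a positive constant $c$. Then each of the infinitely many terms of the series equals $Q/c$, which is absurd.

Now write $g_{s(t)}=\psi_t\circ g\circ\phi_t^{-1}$, where $\psi_t$ follows the motion of $B$ and is a translation near each point of $B$. Then $\phi_t$ is conformal near $g^{-1}(B)$, fixes $x_1,x_2$, and follows the motion of $A$. Let $\xi$ and $\eta$ be the derivatives of $\psi_t$ and $\phi_t$ at $t=0$. We have $\bar\partial\eta=g^*\bar\partial\xi$, $\eta=O(|z|\log|z|)$ at $\infty$, and $\xi=\eta$ on $A$. For $Q\in\widehat\QQ(A)$, Stokes' theorem gives
\[
\int(Q-g_*Q)\,\bar\partial\xi=\int Q\,\bar\partial(\xi-\eta)=-\pi\sum_{a\in A}\Res_a Q(\xi-\eta).
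\]
Simple poles contribute nothing. Each of the $\nu$ cycles contributes a multiple of $\sum\eta'(a)$, summed over its points. This sum vanishes, because the multiplier $\prod g'(a)/\phi_t'(a)$ is constant.

Hence $\int Q\,\bar\partial\xi=0$ for all $Q\in\QQ(B)$. By the residue formula, this means that $\xi$ agrees on $B$ with an affine function $\alpha$. If $E\subset g^{-1}(B)$ is finite and $Q\in\QQ(E)$, then $\int Q\,\bar\partial\eta=\int g_*Q\,\bar\partial\xi=0$. So $\eta$ is affine on $g^{-1}(B)$, and it equals $\alpha$ there because it does on $A$. Since $\eta(x_1)=\eta(x_2)=0$, we get $\alpha=0$. This says that $s'(0)=0$, a contradiction.
\end{proof}

We say that a map has \emph{type $\nu$} if it has $\nu$ distinct indifferent cycles and $q-\nu$ singular values which are eventually mapped to repelling cycles. Type $0$ means Misiurewicz.

\begin{prop}[Exchanging a cycle for a singular relation]\label{prop:exchange}
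A map of type $\nu\ge1$ is a limit of maps of type $\nu-1$. In particular it belongs to $\XX_f$.
\end{prop}

\begin{proof}
Mark one point $z_i$ on each of the $\nu$ cycles and work in the variables $(s,z_1,\ldots,z_\nu)\in\C^{q+\nu}$. Require that the $z_i$ stay periodic, that the first $\nu-1$ multipliers stay constant, and that the $q-\nu$ singular relations persist. These are $q+\nu-1$ equations, so their solution set contains a nonconstant holomorphic disk $t\mapsto(s(t),z_1(t),\ldots,z_\nu(t))$ through the given point. Periodic points of a given period are isolated, so $s(t)$ is not constant. By Proposition~\ref{prop:rigid}, neither is the multiplier of $z_\nu(t)$.

Take any small disk around $t=0$. We claim that for some $j$ the functions $t\mapsto g_{s(t)}^n(v_j(s(t)))$ do not form a normal family on it. On an open subset of the disk, the cycle of $z_\nu(t)$ is attracting with nonzero multiplier. There it attracts a singular value $v_j$ with infinite orbit. If the family were normal, the orbit of $v_j$ would converge to this cycle throughout the disk, by Vitali's theorem. On the open set where the cycle is repelling, this forces $v_j$ to land on it. By Baire's theorem and the identity principle it would then do so for all $t$, a contradiction.

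This $v_j$ is not one of the $q-\nu$ persistently preperiodic values. By Montel's theorem it is eventually mapped to a repelling cycle for some $t$ in the small disk. The corresponding map has type $\nu-1$.
\end{proof}

\section{Existence of Misiurewicz maps}\label{sec:exist}

If $p$ is a repelling fixed point of $G$ with multiplier $\mu$, its \emph{Poincar\'e function} is the entire function $\Psi$ with $\Psi(0)=p$, $\Psi'(0)=1$ and $\Psi(\mu t)=G(\Psi(t))$. It depends continuously on $G$.

\begin{prop}\label{prop:exist}
The space $M_f$ contains a Misiurewicz map.
\end{prop}

\begin{proof}
The map $E(y)=2\pi i\,e^y$ sends $0$ to the fixed point $2\pi i$, whose multiplier is $2\pi i$. The Poincar\'e function $\Psi_E$ of this point omits $0$ and has no critical points. By Picard's theorem there are distinct nonzero $\tau_2,\ldots,\tau_q$ with $\Psi_E(\tau_j)=2\pi i$. Replacing $f$ by another member of $M_f$, we may assume that its singular values are $0$ and the numbers $\tau_j/\tau_2$.

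Consider the maps $f_v$ in the slice through $f$ whose singular values are $0$, $v_2=1$, and $v=(v_3,\ldots,v_q)$. Here $v$ ranges over a small closed polydisk $\Sigma$ centered at $(\tau_j/\tau_2)_{j\ge3}$; if $q=2$, then $\Sigma$ is a point. Choose a tract of $f$ and a conformal map $\Phi$ from a right half-plane onto it with $f\circ\Phi=\exp$. Since $\psi_v$ is the identity outside $D$, the map $\Phi_v=\phi_v\circ\Phi$ is conformal on the same half-plane, and $f_v\circ\Phi_v=\exp$.

For $\omega$ with large real part, define
\[
N(u)=\frac{\Phi_v(\omega+u)-\Phi_v(\omega)}{\Phi_v'(\omega)},\qquad p=N(2\pi i),\qquad
G(y)=p\,e^{-\omega}f_v\big(\Phi_v(\omega)+\Phi_v'(\omega)y\big).
\]
Then $G\in M_f$, its singular values are $0$ and $p\,e^{-\omega}v_j$ for $j\ge2$, and
\[
G(N(u))=p\,e^u .
\]
In particular $G(0)=p$ and $G(p)=p$.

By Koebe's distortion theorem, $N\to\operatorname{id}$ locally uniformly as $\Re\omega\to\infty$, uniformly in $v$. Hence $G\to E$. The multiplier $\mu=G'(p)$ tends to $2\pi i$, and the Poincar\'e function $\Psi_G$ of $p$ tends to $\Psi_E$. So there are points $t_j\to\tau_j$, continuous in $(\omega,v)$, with $\Psi_G(t_j)=p$.

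Let $n$ be large and let $\omega$ range over the disk $\Delta_n=\{|\omega-n\log(2\pi i)|\le n\}$. Since $\log 2\pi>1$, the real part of $\omega$ tends to $\infty$ with $n$. For $j\ge2$ let $y_j$ be the point near $0$ with $G(y_j)=\Psi_G(\mu^{-n}t_j)$. Then $G^{n+1}(y_j)=p$ and, uniformly on $\Delta_n\times\Sigma$,
\[
y_j=\mu^{-n}\,\frac{\tau_j}{2\pi i}\,(1+o(1)).
\]
Put $v_j'=y_j/y_2$ for $j\ge3$, and let $\omega'=n\log\mu+O(1)$ be a continuous determination of $\log(p/y_2)$. Then $v_j'\to\tau_j/\tau_2$ and $\omega'=n\log(2\pi i)+o(n)$. So $(\omega,v)\mapsto(\omega',v')$ is a continuous self-map of $\Delta_n\times\Sigma$, and by Brouwer's theorem it has a fixed point. There $p\,e^{-\omega}v_j=y_j$ for all $j\ge2$. Hence all singular values of $G$ are eventually mapped to the repelling fixed point $p$.
\end{proof}

\section{Return maps and prescribed multipliers}\label{sec:return}

\begin{lem}[Redirecting the singular orbits]\label{lem:steer}
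Let $g$ be Misiurewicz, and let $p_1,\ldots,p_q$ be repelling periodic points outside a certain finite set depending on $g$. There are arbitrarily small $s$ such that each $v_j(s)$ is eventually mapped by $g_s$ to the continuation $p_j(s)$.
\end{lem}

\begin{proof}
Choose $k,m$ such that each $g^k(v_j)$ is a repelling fixed point of $g^m$. Let $\mu_j(s)$ and $\Psi_{j,s}$ be the multiplier and the Poincar\'e function of its continuation. Put $\chi_j(s)=\Psi_{j,s}^{-1}(g_s^k(v_j(s)))$, using the local inverse with values near $0$. By Proposition~\ref{prop:rigid}, $\chi=(\chi_j)$ has an isolated zero at $s=0$.

The function $\Psi_{j,0}$ omits at most one value, and its critical values lie on the singular orbits, which are finite. If $p_j$ is none of these points, there is a holomorphic $w_j(s)$ with $\Psi_{j,s}(w_j(s))=p_j(s)$. Since $\chi$ has positive degree, the system $\chi_j(s)=\mu_j(s)^{-n}w_j(s)$ has solutions tending to $0$ as $n\to\infty$. They satisfy $g_s^{k+mn}(v_j(s))=p_j(s)$.
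\end{proof}

If $F$ is distant, then by Lemma~\ref{lem:drift} the map $h_F$ has a fixed point in $F$ which attracts all of $\Omega$.

\begin{defn}[Standard position]
A map is in \emph{standard position} if there are distinct distant fundamental domains $F_1,\ldots,F_q$ such that each $v_j$ is eventually mapped to the fixed point $p_j$ of $h_{F_j}$.
\end{defn}

By Lemma~\ref{lem:steer}, such maps are dense in $\XX_f$. From now on $g$ is in standard position. Then no singular value is the image of a singular value under $g^a$ with $a\ge1$, since the $p_j$ are distinct and lie outside $D$. The following construction is made for each $j$ separately, and we drop the index.

\subsection*{The return map}
Write $h=h_F$ and let $k\ge1$ be minimal with $g^k(v)=p$. Let $\PP=\bigcup_{a\ge0}g^a(S(g))$, a finite set. A point with finite orbit which lies in $h^m(\Omega)$ for all $m$ must be $p$. Also $\ov{h^{m+1}(\Omega)}\subset h^m(\Omega)$. So we can fix $m\ge1$ with $\ov{h^m(\Omega)}\cap\PP=\{p\}$.

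The point $p$ is not a singular value of $g^k$. Hence there is a branch $\kappa$ of $g^{-k}$ near $\ov{h^m(\Omega)}$ with $\kappa(p)=v$. Put
\[
V=\kappa(h^m(\Omega)).
\]
This domain is bounded by one simple curve tending to $\infty$ at both ends, and $\ov V\cap\PP=\{v\}$.

Let $\widetilde V$ be a component of $g^{-1}(V)$ of degree $d\in\{2,3,\ldots,\infty\}$. Its closure contains no singular value, because $v\notin g(S(g))$. So there are infinitely many branches of $g^{-1}$ on $\widetilde V$. Choose one whose image stays away from a closed disk containing $\ov D\cup g(\ov D)$, and follow it by any further branch of $g^{-1}$. The result is a branch $J$ of $g^{-2}$ on $\widetilde V$ whose values lie in a tract and outside $\ov D$. Thus $J(\widetilde V)\subset\Omega$.

For $n>m$ put
\[
\iota=\kappa\circ h^n\circ J:\widetilde V\to V,\qquad P=k+n+3 .
\]
The closure of $\iota(\widetilde V)$ lies in $V$, and the \emph{return map} $g^P=g\circ\iota^{-1}$ sends $\iota(\widetilde V)$ onto $V$, or onto $V\setminus\{v\}$ if $d=\infty$. A fixed point of the return map has at least $n$ of its first $P$ iterates in $F$.

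The construction only requires certain compact sets to be disjoint from closed sets which move by isotopies. It therefore persists for $g_s$ when $s$ is small, independently of $n$, with $v(s)\in V_s$. We omit the subscript $s$ where no confusion can arise.

Let $\mu=\mu(s)$ be the multiplier of $p(s)$, and let $L:\Omega\to\C$ be the Koenigs function of $h$. Thus $L$ is injective, $L(p)=0$, $L'(p)=1$ and $L\circ h=L/\mu$. Since $\ov F\subset\Omega$, the function $L=\mu\,L\circ h$ is bounded on bounded subsets of $\Omega$, uniformly in $s$. Near $v$ put $\beta_s=L\circ g_s^k$, which is univalent, and let
\[
\chi(s)=\beta_s(v(s)).
\]
By Proposition~\ref{prop:rigid}, the map $(\chi_1,\ldots,\chi_q)$ has an isolated zero at $s=0$.

\subsection*{The equations for a multiplier}
On a right half-plane, choose a holomorphic $X_s(\zeta)\in\widetilde V$ with $g_s(X_s(\zeta))=v(s)+e^{-\zeta}$, continuous in $s$. Put $Z_s=L\circ J\circ X_s$ and $\theta=1-1/d\in[\frac12,1]$. Fix a continuous determination of $\log\mu(s)$, and let
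\[
c=\frac{\log\mu(0)}{\theta},\qquad \Delta_n=\{\zeta:|\zeta-nc|\le \tfrac n2\Re c\}.
\]
Uniformly for $\zeta\in\Delta_n$ and small $s$, we have
\begin{equation}\label{eq:koebe}
|Z_s(\zeta)|\le n^{O(1)},\qquad \log Z_s'(\zeta)=-\zeta/d+O(\log n),
\end{equation}
for a continuous determination of the logarithm. Indeed, if $d=\infty$ then $Z_s$ is univalent on the half-plane and \eqref{eq:koebe} is Koebe's theorem. If $d<\infty$, then $Z_s$ is a univalent function of $e^{-\zeta/d}$ near $0$.

\begin{lem}\label{lem:mult}
Let $\lambda\ne0$. There is a continuous function $E_n(s,\zeta)=O(\log n)$, defined for small $s$ and $\zeta\in\Delta_n$, with the following property. If $n$ is large and
\begin{equation}\label{eq:mult}
\beta_s\big(v(s)+e^{-\zeta}\big)=\mu(s)^{-n}Z_s(\zeta),\qquad \theta\zeta=n\log\mu(s)+E_n(s,\zeta),
\end{equation}
then $y=v(s)+e^{-\zeta}$ is a fixed point of the return map, of exact period $P$ under $g_s$ and with multiplier $\lambda$.
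\end{lem}

\begin{proof}
The first equation says that $g_s^k(y)=h^n(J(X_s(\zeta)))$. Hence $y=\iota(X_s(\zeta))$ and $g_s^P(y)=y$. The orbit of $y$ has $n\ge P/2$ consecutive points in $F$, while $y\in D$ is not in $F$. So the period is exactly $P$.

In the coordinate $\zeta$, the return map is $Z_s^{-1}\big(\mu^n\beta_s(v(s)+e^{-\zeta})\big)$. Its derivative at the fixed point is $-\mu^n\beta_s'(y)e^{-\zeta}/Z_s'(\zeta)$. This equals $\lambda$ if the second equation holds with
\[
E_n=\log(-\beta_s'(y))-\log\lambda-\big(\log Z_s'(\zeta)+\zeta/d\big),
\]
and $E_n=O(\log n)$ by \eqref{eq:koebe}.
\end{proof}

\section{Construction of rationally invisible orbits}\label{sec:invisible}

We now assume that $g\in\Brays$ and keep the notation of Section~\ref{sec:return}. We shall place $v$ on a tail whose address forces the rays at a fixed point of the return map to be permuted like an irrational rotation. The combinatorial input is classical \cite{BS94}, and we include a proof.

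Fix an irrational $\alpha\in(0,1)$. For $x\in[0,1)$ let $b(x)$ be the binary sequence whose $i$-th digit, $i\ge0$, is $1$ exactly when the fractional part of $x+i\alpha$ is at least $1-\alpha$. The map $b$ is nondecreasing for the lexicographic order. Put $\bb=b(\alpha)=b_0b_1\ldots$; this sequence is not eventually periodic.

\begin{lem}\label{lem:sturm}
There is no periodic binary sequence in which every $0$ is followed by a sequence greater than $\bb$, and every $1$ by a sequence smaller than $\bb$.
\end{lem}

\begin{proof}
Put $x(\tau)=\sup\{x:b(x)<\tau\}$, with $\sup\emptyset=0$. We have $b(x)=0\,b(x+\alpha)$ for $x<1-\alpha$, and $b(x)=1\,b(x+\alpha-1)$ otherwise. If $\tau$ starts with $0$ and $\sigma\tau>\bb$, this gives $x(\tau)=x(\sigma\tau)-\alpha$. If $\tau$ starts with $1$ and $\sigma\tau<\bb$, it gives $x(\tau)=x(\sigma\tau)+1-\alpha$. A periodic sequence as in the statement would make $\alpha$ rational.
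\end{proof}

\subsection*{Sectors and their words}
The domain $V$ reaches $\infty$ through a single end, so all curves tending to $\infty$ in $V$ have the same word $u$ of length $k$.

Let $\gamma\subset V$ be any arc from $v$ to $\infty$. The lifts $\ell_i$ of $\gamma\setminus\{v\}$ cut $\widetilde V$ into sectors $\Sigma_i$, indexed by $\Z/d\Z$, or by $\Z$ if $d=\infty$. Each sector is mapped conformally onto $V\setminus\gamma$. We number them so that $\Sigma_i$ borders $\ell_i$ from above and $\ell_{i+1}$ from below, at the ends where $g\to\infty$. These are the ends to which words and order refer. Let $w_i$ be the word of length $3$ of $J(\ell_i)$. The words $w_i$ are distinct, because $J$ is injective.

The word $w_i$ depends only on the lift of the end of $V$ which $\ell_i$ follows. So, up to a shift of the index, the $w_i$ do not depend on $\gamma$. Since everything moves by isotopies, $u$ and the $w_i$ do not depend on $s$ either.

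Let $H_i:V\setminus\gamma\to\iota(\Sigma_i)$ be the inverse of the return map. It sends a curve tending to $\infty$ in $V\setminus\gamma$ to a curve whose word of length $P$ is
\begin{equation}\label{eq:words}
uF^nw_i\ \text{ if the curve lies above }\gamma,\qquad uF^nw_{i+1}\ \text{ if it lies below }\gamma .
\end{equation}

\begin{lem}[A confined sector]\label{lem:confined}
There is an index $i$ with $w_i<w_{i+1}$. For any such $i$ there is an open set $Q$ with
\[
H_i(V\setminus\gamma)\subset Q\subset V\qquad\text{and}\qquad \partial Q\subset g^{-P}(\gamma).
\]
\end{lem}

\begin{proof}
Let $\Delta\subset V$ be a closed Jordan disk around $v$ which meets $\gamma$ in an initial subarc, and whose boundary meets $\gamma$ once. Join $H_i(\partial\Delta\setminus\gamma)$ to the parts of $\iota(\ell_i)$ and $\iota(\ell_{i+1})$ which lie over $\ov{\gamma\setminus\Delta}$. This gives a simple curve $\Lambda_i\subset V$ tending to $\infty$ at both ends. Let $O_i$ be the side of $\Lambda_i$ which contains $H_i(V\setminus(\gamma\cup\Delta))$.

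Near $\infty$, the domain $O_i$ borders $\iota(\ell_i)$ from above and $\iota(\ell_{i+1})$ from below. So it misses the end of $\delta$ exactly when $\iota(\ell_i)$ lies below $\iota(\ell_{i+1})$, that is, when $w_i<w_{i+1}$. The domains $O_i$ and $O_{i+1}$ are different faces of the theta-graph $\Lambda_i\cup\Lambda_{i+1}\cup\{\infty\}$. At most one of them contains the end of $\delta$, which proves the first claim.

Let $w_i<w_{i+1}$. The set $\C\setminus V$ is connected, is disjoint from $\Lambda_i$ and contains the end of $\delta$. Hence $O_i\subset V$. Take $Q=O_i\cup H_i(\Delta\setminus\gamma)$. This set is open, since it contains both sides of the arc $H_i(\partial\Delta\setminus\gamma)$. The rest of $\Lambda_i$ lies over $\gamma$. A limit point of $H_i(\Delta\setminus\gamma)$ which does not lie over $\gamma$ belongs to $H_i(\Delta\setminus\gamma)$. So $\partial Q\subset g^{-P}(\gamma)$.
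\end{proof}

\subsection*{The equation for an invisible orbit}
Fix $i$ as in Lemma~\ref{lem:confined}, and define two blocks and an address by
\[
W_0=uF^nw_i,\qquad W_1=uF^nw_{i+1},\qquad \ad=W_{b_0}W_{b_1}W_{b_2}\ldots
\]
The address $\ad$ is not eventually periodic. Its entries lie in a finite set which does not depend on $n$. Let $Y$ be the tail with address $\sigma^{k+n}\ad$ given by Proposition~\ref{prop:tails}, and let $y_n(s)$ be its endpoint. The numbers $L(y_n(s))$ are bounded uniformly in $n$ and $s$.

\begin{prop}\label{prop:invisible}
Suppose that $n>m$ and
\begin{equation}\label{eq:inv}
\chi(s)=\mu(s)^{-n}L(y_n(s)).
\end{equation}
Then $v(s)$ is the endpoint of a tail $\gamma$ with address $\ad$, and the return map of $g_s$ has a fixed point which is repelling and rationally invisible.
\end{prop}

\begin{proof}
We write $g$ for $g_s$. Equation \eqref{eq:inv} says that $g^k(v)=h^n(y_n)$. So $\gamma=\kappa(h^n(Y))$ is a tail in $V$ which starts at $v$ and has address $\ad$. We use this arc to define the sectors, and write $H=H_i$.

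\smallskip\noindent\emph{The fixed point.}
For $a\ge1$, the tail $g^{aP}(\gamma)$ is a forward image of $Y$ whose address starts with $uF^n$. Its image under $g^k$ therefore lies in $h^m(\Omega)$. Applying $\kappa$ to this image gives a curve with word $u$, which agrees with $g^{aP}(\gamma)$ near $\infty$, and hence everywhere by uniqueness of lifts. So $g^{aP}(\gamma)\subset V$.

The tails $g^{aP}(\gamma)$, $a\ge0$, are pairwise disjoint because $\ad$ is not eventually periodic. They form a locally finite family because they escape uniformly. Hence
\[
U=V\setminus\bigcup_{a\ge0}g^{aP}(\gamma)
\]
is a simply connected domain, and $H(U)\subset U$. The closure of $H(U)$ lies in $V$, so $H$ is not onto. By Lemma~\ref{lem:drift}, the iterates of $H$ converge to a periodic point $z\in V$. This point does not escape, so it lies in $U$. It is therefore repelling and fixed by $H$.

\smallskip\noindent\emph{Invisibility.}
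Suppose that a periodic ray $G_0$ lands at $z$. The rays $G_a=g^{aP}(G_0)$ form a periodic sequence and all land at $z$. None of them meets $\gamma$, since $\ad$ is not eventually periodic. Consequently none of them meets $g^{-P}(\gamma)$. As $z$ lies in the set $Q$ of Lemma~\ref{lem:confined}, all the $G_a$ are contained in $Q$, and so in $V\setminus\gamma$.

Since $H$ is the local inverse of $g^P$ at $z$, uniqueness of lifts gives $G_a=H(G_{a+1})$. By \eqref{eq:words}, the address of $G_a$ is that of $G_{a+1}$ preceded by $W_0$ if $G_{a+1}$ lies above $\gamma$, and by $W_1$ if it lies below. So the address of $G_0$ is a periodic concatenation of the two blocks. They have the same length and $W_0<W_1$, so concatenations are ordered like the corresponding binary sequences. The binary sequence of $G_0$ contradicts Lemma~\ref{lem:sturm}.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

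Part (a) is Proposition~\ref{prop:exist}, and part (b) is the case $\nu=q$ of Proposition~\ref{prop:exchange}.

\begin{proof}[Proof of (c) and (d)]
We treat (c) as the case $r=0$. It is enough to approximate a map $g$ in standard position. For $j\le r$ we impose equation \eqref{eq:inv}. For $j>r$ we introduce an unknown $\zeta_j\in\Delta_{j,n}$ and impose the two equations \eqref{eq:mult} with $\lambda=\lambda_j$. The same large $n$ is used for all $j$.

By \eqref{eq:koebe}, and since $\Re\zeta_j$ grows linearly with $n$, the system has the form
\begin{align*}
\chi_j(s)&=o(1) &&(1\le j\le q),\\
\theta_j(\zeta_j-nc_j)&=n\big(\log\mu_j(s)-\log\mu_j(0)\big)+O(\log n) &&(r<j\le q).
\end{align*}
The right hand sides are continuous in all the unknowns, and the estimates are uniform as $n\to\infty$. Choose $\epsilon>0$ as small as desired, so that on the ball $|s|\le\epsilon$ the map $(\chi_j)$ vanishes only at $0$ and $|\log\mu_j(s)-\log\mu_j(0)|<\frac14\theta_j\Re c_j$.

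Consider the system on $\{|s|\le\epsilon\}\times\prod_{j>r}\Delta_{j,n}$, and multiply its right hand sides by $t\in[0,1]$. For large $n$ there is no solution on the boundary. Indeed, the first group of equations fails when $|s|=\epsilon$, and the equation for $\zeta_j$ fails when $\zeta_j\in\partial\Delta_{j,n}$. For $t=0$ the degree is that of $(\chi_j)$, which is positive. So there is a solution for $t=1$.

By Lemma~\ref{lem:mult} and Proposition~\ref{prop:invisible}, the map $g_s$ has $q$ cycles of the required kinds. The $j$-th cycle spends a fraction at least $n/(k_j+n+3)>1/2$ of its time in $F_j$. Hence the cycles are distinct.

It remains to check the last assertion of (d). Let $r=q$ and write $g$ for $g_s$. The singular values are the endpoints of tails $\gamma_j$ whose addresses are not eventually periodic, so none of them escapes along periodic rays. In the address of $\gamma_j$ the symbol $F_j$ has frequency greater than $1/2$. Hence the tails $g^a(\gamma_j)$, for $a\ge0$ and $1\le j\le q$, are pairwise disjoint. They are locally finite, and they meet no tail with periodic address.

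The complement $U$ of their union is a dense simply connected domain without singular values, and $g^{-1}(U)\subset U$. Take a tail of a ray of period $N$. The branch $H$ of $g^{-N}$ which maps this tail into the same ray extends to a self-map of $U$. It is not onto, since $g^N$ is not injective on $U$. The successive images of the tail under $H$ contain no precritical point, and by Lemma~\ref{lem:drift} their endpoints, together with the arcs joining consecutive ones, converge to a periodic point. So these images exhaust the ray, and the ray lands.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Multipliers in the punctured unit disk, roots of unity, and Diophantine rotations give attracting, parabolic and Siegel cycles respectively. For Cremer cycles, fix a compact set $K\subset M_f$ and integers $N,R\ge1$. Consider the $\lambda$ on the unit circle for which there are $g\in K$ and a univalent $\Psi$ on the unit disk with
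\[
|\Psi|\le R,\qquad |\Psi'(0)|\ge1/R,\qquad \Psi(\lambda t)=g^N(\Psi(t)).
\]
By normality these $\lambda$ form a closed set. It contains no root of unity, since no iterate of $g$ is the identity. Countably many compact sets cover $M_f$. So for $\lambda$ outside a meager subset of the circle, every cycle with multiplier $\lambda$ of every map in $M_f$ is a Cremer cycle.

The first claim now follows from (a), (c) and (d). The second follows from (d) with $r=q$, together with \eqref{eq:BF}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
A Misiurewicz map has empty Fatou set, by the classification of Fatou components for maps of finite type \cite{EL92}. So its repelling periodic points are dense in $\C$. Given a disk, Lemma~\ref{lem:steer} shows that the maps for which every singular orbit visits this disk are dense in $\XX_f$. They also form an open set. We conclude by applying Baire's theorem to a countable basis of disks.
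\end{proof}

\end{document}
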